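# Random braking destroys hysteresis in traffic flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one-lane cellular automaton traffic models in which stopped cars restart slowly and every car may brake at random. The class contains the Nagel–Schreckenberg model, its slow-to-start versions, and Blank's constant acceleration model with noise, all with arbitrary maximal velocity. When moving cars never brake, such models have a multivalued fundamental diagram and persistent macroscopic jams. We show that noise removes these features. For every initial configuration having a density, the time average velocity of a car lies near the lowest branch of the diagram, with an error that vanishes with the noise. On a ring of length $L$ every jam dissolves within $O(L)$ steps. If braking means a full stop, or if the maximal velocity is one, there is no condensation at any density: the proportion of cars in long jams is small uniformly in $L$. The proofs need neither attractiveness nor a formula for the stationary measure.

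**Keywords**: traffic flow, slow-to-start, hysteresis, condensation, stochastic stability.

**AMS Subject Classification**: Primary 60K35; Secondary 37B15, 82C22, 90B20.

## 1. Introduction

A traffic flow exhibits *hysteresis* if one density of cars can support two different flows, a free one and a jammed one. In cellular automaton models this effect is produced by making stopped cars slow to restart. It has been established rigorously in models where freely moving cars behave deterministically. We ask what remains of it when they do not.

Fix integers $v,w\ge1$ and the acceleration $a=1/w$. Cars occupy distinct sites of $\mathbb Z$, or of a ring of $L$ sites, and have velocities $x\in\{0,a,2a,\dots,v\}$. Let $d$ be the number of empty sites in front of a car. In each step all cars simultaneously compute
$$x^*=\min\{x+a,\ v,\ d\}.$$
Each car *brakes* independently with probability $p(x)\in(0,1)$. A car that does not brake takes the velocity $x'=x^*$. For a braking car we consider two rules:
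$$\text{(NS)}\quad x'=\max\{x^*-1,0\},\qquad\qquad\text{(S)}\quad x'=0 .$$
The car then advances $\lfloor x'\rfloor$ sites. For $v=1$ the two rules coincide. We write $p_0=p(0)$ and $p=\max_{x>0}p(x)$.

Rule (NS) with $w=1$ is the Nagel–Schreckenberg model [14] if $p(x)$ is constant. It is the velocity dependent randomization (VDR) model [3] if $p(x)=p<p_0$ for $x>0$. Rule (S) with $w=1$ includes the velocity dependent braking model of Levine, Ziv, Gray and Mukamel [12]. With no braking, either rule gives Blank's model [1] with acceleration $1/w$.

Let $\mu$ be the mean time a car with velocity $0$ and $d\ge1$ needs to make its first move. Then $c=1/\mu$ is the rate at which a compact jam releases cars. If $w=1$ then $c=1-p_0$, and in general $\mu\to w-1+1/(1-p_0)$ as $p\to0$. A compact jam in balance with its own outflow gives, at density $\rho$, the average velocity
$$\mathrm{FD}(\rho)=\min\{v,\ c\,(1/\rho-1)\}.\tag{1.1}$$
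This is the lowest branch of the fundamental diagram. For $p=0$, free flow at velocity $v$ also persists up to the density $1/(v+1)$, and it forms an upper branch.

Blank [1] derived this picture for the deterministic model with $v=1$. He asked whether arbitrarily small noise removes the upper branch, and whether it makes his regularity assumption on initial configurations unnecessary. Barlovic, Santen, Schadschneider and Schreckenberg [3] observed the upper branch and a macroscopic jam in simulations of the VDR model with $p>0$. They expected the upper branch to be unstable in the thermodynamic limit. Levine, Ziv, Gray and Mukamel [12] argued heuristically that fully random models have no jamming transition.

Put
$$\sigma=p\ \text{ for rule (NS) with } v\ge2,\qquad \sigma=0\ \text{ otherwise.}$$
We prove three results, each for all $v$ and $w$.

1. **Noise selects the lowest branch** (Theorem 3.3). From any configuration of density $\rho$, all limit points of the time average velocity of a car lie almost surely between $\mathrm{FD}(\rho)-\varepsilon$ and $\min\{v,(c+2\sigma)(1/\rho-1)\}$. Here $\varepsilon\to0$ as $p\to0$, with $p_0$ bounded away from $1$. The same bounds hold asymptotically for stationary states on large rings.

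2. **No jam is stable** (Theorem 4.1). On a ring of density bounded away from $1$, every jam dissolves within $O(L)$ steps, except with exponentially small probability. In the Nagel–Schreckenberg model it follows that the largest stationary jam has size $O(\sqrt{L\log L})$.

3. **There is no condensation** (Theorem 5.2). Under rule (S), and so whenever $v=1$, stationary jam lengths are uniformly integrable over all rings of density bounded away from $1$. The flow on large rings stays strictly below the line $c(1-\rho)$ of phase coexistence.

The first result answers both of Blank's questions, exactly when $\sigma=0$ and up to $O(p)$ otherwise. For the parameters $v=5$, $p_0=3/4$, $p=1/64$ of [3], it bounds the flow by $\frac9{32}(1-\rho)$. This cuts the upper branch off at $\rho\approx0.053$, just above the branching density $0.048$. The third result proves that the model of [12] has no macroscopic jam, for every maximal velocity. We do not prove it for the VDR model with $v\ge2$; the concluding remarks say what is missing.

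The closest rigorous works, by Gray and Griffeath [11], Cáceres, Ferrari and Pechersky [5], Ferrari and Rolla [8], and Shneer and Stolyar [16], concern models with deterministic free motion. The stochastic stability results of [2] concern models without slow acceleration. The case $v=w=1$, $p=p_0$ is exactly solvable [15]. For $v=w=1$ and $p\ne p_0$, Dai, Schadschneider and Schreckenberg [7] recently gave a mean-field solution that they suggest may be exact. We know of no earlier proof of the results above for slow-to-start models with $p>0$.

Comparing the inflow of a jam with its random outflow is a familiar heuristic [4, 10, 13], and a deterministic version underlies [1]. The difficulty in making it rigorous is that these dynamics do not preserve order: a car that arrives later may avoid a stop and leave earlier. We therefore follow a moving jam along which a martingale estimate holds, whatever the surrounding traffic does. The weights in Section 5 resemble Gärtner's transform [9]. Excluding concentration by means of non-matching upper and lower bounds on a flux is in the spirit of regularity theory for Hamilton–Jacobi equations [6].

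Section 2 develops the estimates for individual jams. Sections 3, 4 and 5 prove the three results in order.

## 2. Dynamics of traffic jams

Number the empty sites, or *holes*, consecutively in the direction of motion. Holes never overtake each other, so they keep their numbers. *Queue* $k$ is the maximal block of cars immediately behind hole $k$. Its length is $Q_k\ge0$, and its foremost car is its *head*.

Number the cars in the opposite direction, so that car $n$ follows car $n-1$. Let $y_n$ be the number of the queue containing car $n$. Then $d_n=y_{n-1}-y_n$, and a move by $j$ sites increases $y_n$ by $j$. The cars in queue $k$ have numbers $A_k+1,\dots,A_{k-1}$, where $A_k(t)$ increases by one each time a car crosses hole $k$.

A ring with $N$ cars and $H=L-N$ holes is treated as a periodic configuration. Car $n$ brakes at step $t$ if $u_n(t)<p(x_n(t))$, where the *coins* $u_n(t)$ are independent and uniform on $[0,1]$. The history up to time $t$ is $\mathcal F_t$. Unless stated otherwise, constants may depend on $v$, $w$ and $p(\cdot)$.

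Since $y_n(t+1)\le y_{n-1}(t)$, each hole is crossed at most once per step, and for $t\ge1$
$$d_n\ge\lfloor x_{n-1}\rfloor .\tag{2.1}$$
Discarding the first step, we assume (2.1) at time $0$ too. Call a car *stopped* if $x<1$, and call queue $k$ a *jam* if $Q_k\ge2$. By (2.1), the head of a jam is stopped.

The *lag* of hole $k$ is
$$B_k(t)=ct-A_k(t),\qquad\text{so that}\qquad B_k-B_{k-1}=Q_k\ge0 .$$
Let $r(x)$ be the mean time a stopped head with velocity $x$ needs to cross its hole. If queue $k$ has a stopped head with velocity $x$, put $b_k=B_k+c\,r(x)-1$. Otherwise put $b_k=B_k$.

**Lemma 2.1.**

(a) $B_k-1<b_k\le B_k$, and $|b_k(t+1)-b_k(t)|\le2$.

(b) If the head of queue $k$ is stopped at time $t$, then $\mathbb E[b_k(t+1)-b_k(t)\mid\mathcal F_t]=0$.

(c) If $Q_k\le1$, then $b_k-b_{k-1}<2$.

*Proof.* A head has $d\ge1$. While it is stopped, its next velocity is $0$ if it brakes and $x+a$ otherwise, regardless of the other cars. It crosses the hole on reaching velocity $1$. Starting from $0$ it passes through every $x<1$, so $0<r(x)\le r(0)=\mu$. This gives (a), and (c) follows.

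If the head crosses, the new head, if any, either has velocity $0$ or has just moved. In both cases $b_k=B_k$ after the step. So, whether or not there is a crossing,
$$b_k(t+1)=c(t+1)-A_k(t)-1+c\,r(x')\,\mathbf 1_{\{\text{no crossing}\}} .$$
Now (b) follows from $r(x)=1+\mathbb E[r(x');\text{ no crossing}]$. ∎

Two configurations *agree up to hole* $k$ if they have the same cars with $y\le k$, in the same queues and with the same velocities. The next lemma shows that $\sigma$ bounds the speed at which a disturbance passes backwards through holes.

**Lemma 2.2.** Suppose two copies of the process agree up to hole $k$ at time $0$ and use the same coins for the cars with $y\le k$. Then at time $t$ they agree up to hole $k-\nu(t)$, where $\nu$ is dominated by a sum process of independent Bernoulli variables with mean $\sigma$.

*Proof.* Suppose the copies agree up to hole $j\le k$. Among the cars with $y\le j$, only the foremost can see different gaps in the two copies. In both, its gap is at least $g=j+1-y$.

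If $\min\{x+a,v\}\le g$, its update is the same in both copies. Otherwise $x^*\ge g$ in both. It then crosses hole $j$ in both copies if it does not brake, and stays put in both if it brakes under (S). In all these cases agreement up to hole $j$ persists.

The remaining case requires rule (NS), $v\ge2$, $x>0$ and braking, so it has conditional probability at most $\sigma$. The car then ends with $y\ge j$ in both copies, and they still agree up to hole $j-1$. ∎

Noise creates new jams in the outflow of old ones. We need the time scale of this effect.

**Lemma 2.3.** Let $s>2$ and $Q_i(0)\ge2$. Let $T$ be the first time at which $Q_i<2$ or $b_{i+1}-b_i\ge2s$. Then $\mathbb ET\le Cs^2$, where $C$ depends neither on $s$ nor on the configuration.

*Proof.* We may assume $T>0$. Let $Y=(b_{i+1}-b_i-2)^+$, stopped at $T$. When $Y>0$ before time $T$, queues $i$ and $i+1$ are both jams. By Lemma 2.1, $Y$ is therefore a submartingale, with values in $[0,2s+2]$.

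For $m=10w$ steps, prescribe that the head of queue $i$ does not brake and that the head of queue $i+1$ does. This has probability at least a constant $\epsilon>0$. If $T>m$, at least ten cars then pass from queue $i$ to queue $i+1$, each arriving with velocity $1$.

At most two cars cross hole $i+1$ in this time. Indeed, once the head of queue $i+1$ is stopped, it stays there. Under (S), or if $v=1$, or if $w\ge2$, a braking head with velocity $1$ stops at once. In the remaining case $w=1$, so cars arrive at consecutive steps. The initial head may escape. The first arrival then advances at most one hole, so the second has $d\le1$ and stops.

Thus $Q_{i+1}$ grows by at least $8$, and $Y$ by at least $3$. It follows that
$$\mathbb E[Y(m)^2-Y(0)^2]+\mathbb P(T\le m)\ \ge\ \mathbb E(Y(m)-Y(0))^2+\mathbb P(T\le m)\ \ge\ \epsilon .$$
Summing over successive blocks of $m$ steps gives $\epsilon\sum_{j\ge0}\mathbb P(T>jm)\le(2s+2)^2+1$. ∎

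Fix $s>2$. A *tracker* is placed at a hole at some time $t_0$. At each time $t\ge t_0$ it repeats the following moves until neither applies, and then rests for one step:

- if it is at $i$ and $Q_i<2$, it moves to $i-1$;
- if it is at $i$, $Q_i\ge2$ and $b_{i+1}-b_i\ge2s$, it moves to $i+1$.

The tracker cannot reverse direction within one series of moves. We may halt it at a stopping time, or when it reaches a prescribed hole. In every application each series of moves will be finite.

Write $i(t)$ for its position. Put $W(t)=b_{i(t)}(t)-s\,i(t)$, and let $W_0$ be the value of $W$ before the first move. The *upstream tracker* makes only moves of the first kind, and for it we define $W$ with $s=2$.

**Lemma 2.4.** There is $c_1>0$ such that $\gamma(s):=c_1(s-2)/s^2\le c/2$ and the following holds. For every $K>0$, with probability at least $1-C_se^{-K/C_s}$,
$$W(t)\ge W_0+\gamma(s)(t-t_0)-K\qquad\text{for all $t$ up to the halt.}$$
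For the upstream tracker the same holds with $\gamma(s)$ replaced by $-\delta$, for any $\delta>0$, and with a constant depending on $\delta$.

*Proof.* The tracker rests only at jams. Hence the changes of $W$ during rests add up to a martingale $M(t)$ with increments at most $2$ in absolute value. Every move increases $W$ by at least $s-2$, by Lemma 2.1(c). So
$$W(t)\ge W_0+M(t)+(s-2)\,n(t),$$
where $n(t)$ is the number of moves. For the upstream tracker, Azuma's inequality finishes the proof.

For the other tracker, Lemma 2.3 and the Markov property show that each uninterrupted rest exceeds $2Cs^2l$ steps with conditional probability at most $2^{-l}$. Hence $n(t)\ge(t-t_0)/(C's^2)$, with $C'$ independent of $s$, except with probability exponentially small in $t-t_0$. Apply Azuma's inequality to $M$ and sum over $t-t_0\ge K/3$. For smaller $t-t_0$ the claim follows from $M(t)\ge-2(t-t_0)$. ∎

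## 3. Selection of the fundamental diagram

We first bound the rate at which a hole can be crossed.

**Lemma 3.1.** For each $\delta>0$ there is $t_0$ such that, for every initial configuration on $\mathbb Z$ and every hole $k$,
$$\mathbb E[A_k(t_0)-A_k(0)]\le(c+2\sigma+\delta)\,t_0 .$$

*Proof.* Suppose that for some $\delta$ the bound fails for every $t_0$.

*Step 1: a stationary state.* Seen from a marked hole, numbered $0$, the process is a Feller chain on a compact space, in which we allow empty or full half-lines. Average in time the laws started from configurations that violate the bound. Passing to a limit and then to an ergodic component, we obtain a stationary law under which hole $0$ is almost surely crossed at a rate $U>c+2\sigma$.

Since $A_k\ge A_0$ for $k\le0$, every hole behind hole $0$ is crossed at lower rate at least $U$. There are infinitely many such holes. Otherwise the hindmost would have an infinite queue, and by Lemma 2.1 it would be crossed at rate $c$.

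*Step 2: a stopped car.* For every $K$, there is almost surely a time at which $v$ cars have crossed hole $-K$ within the last $v/U+1$ steps. These cars then lie within a distance of that hole which does not depend on $K$. We claim that a bounded number of prescribed braking decisions stops one of them.

Under (S) one braking suffices. If $w\ge2$, a moving car that keeps braking loses at least $1/2$ in velocity per step. Under (NS) with $w=1$, a car that keeps braking never gains velocity. Let the first car keep braking, so that its velocity is at most $v-1$. Suppose the $j$-th car, $j<v$, keeps braking with velocity at most $v-j$. Let its follower refrain from braking until its gap is at most $v-j$, which takes bounded time, and brake from then on. The follower's velocity is then at most $v-j-1$. By induction the $v$-th car stops.

Taking $K$ large, we see that with positive probability a stopped car appears in a queue $k\le0$. By stationarity this also has positive probability at time $0$. We can therefore fix an initial configuration with a stopped car $n$ in a queue $k\le0$, from which $B_0(t)/t\to c-U$ almost surely.

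*Step 3: a jam that survives.* Construct a second copy, marked by tildes, in which car $n$ is made to brake in each of the first $\tau$ steps and all other coins are unchanged. Its law is the original law conditioned on an event of positive probability. Thus $\tilde B_0(t)/t\to c-U$ almost surely as well. Since car $n$ stays in queue $k$,
$$\tilde b_k(\tau)\ge c\tau-n .$$

Choose $\sigma'>\sigma$ and $\delta'>0$ with $U>c+2\sigma'+2\delta'$, and put $f(t)=k-K_1-\lfloor\sigma't\rfloor$. In the second copy, start an upstream tracker at hole $k$ at time $\tau$, and halt it if it reaches $f(t)$. For suitable $K_1,K_2,K_3$, independent of $\tau$, each of the following events has probability at least $0.9$:

- the two copies agree up to hole $f(t)$ for all $t$ (Lemma 2.2);
- $B_0(t)-2f(t)\le K_2-\delta't$ for all $t$;
- $W(t)\ge c\tau-n-2k-\delta't-K_3$ up to the halt (Lemma 2.4).

Suppose all three hold, and take $\tau$ so large that $W(t)>K_2-\delta't$ up to the halt. If the tracker reached $f(t)$, we would have
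$$W(t)\le B_{f(t)}(t)-2f(t)\le B_0(t)-2f(t)\le K_2-\delta't .$$
So it never halts. Consequently
$$\tilde B_0(t)\ge W(t)+2f(t)\ge-(2\sigma'+\delta')t-\text{const}$$
for all $t\ge\tau$. This contradicts $\tilde B_0(t)/t\to c-U$. ∎

In the other direction, we show that weak noise cannot slow a car much below (1.1).

**Lemma 3.2.** Let $p$ be sufficiently small, and put
$$\varepsilon=C\mu\left(\frac{\log\log(1/p)}{\log(1/p)}\right)^{1/2},$$
where $C$ depends only on $v$ and $w$. Start from any configuration on a ring, or on $\mathbb Z$ with infinitely many cars ahead of car $0$. Almost surely, for every large $t$ there is $m\in\{0,\dots,t\}$ with
$$y_0(t)\ge y_{-m}(0)+v\,(t-\mu m)^+-\varepsilon t .\tag{3.1}$$

*Proof.* In this proof, constants depend only on $v$ and $w$. Define
$$\varphi(x)=\sum_{j\ge1}\bigl(v-\lfloor\min\{x+ja,v\}\rfloor\bigr),\qquad \Lambda_n(t)=vt-y_n(t)+\varphi(x_n(t)).$$
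The function $\varphi$ is nonincreasing. Call a step of a car *constrained* if $d<\min\{x+a,v\}$. An unconstrained step without braking leaves $\Lambda_n$ unchanged.

In a constrained step without braking, car $n$ lands in the old queue of its leader, with velocity $d$. By (2.1), $x_{n-1}\le d+1-a$. Also $\varphi(d)-\varphi(d+1-a)=(w-1)(v-d)$. Hence
$$\Lambda_n(t+1)\le\Lambda_{n-1}(t)+wv\le\Lambda_{n-1}(t)+\mu v .\tag{3.2}$$
In either kind of step, braking adds at most $v+\varphi(0)$ to the bound.

Trace a path backwards from car $0$ at time $t$. From car $n$ at time $j+1$, go to time $j$ and to car $n-1$ if that step of car $n$ was constrained (a *switch*), and to car $n$ otherwise. The path reaches time $0$ at car $-m$, where $m$ is the number of switches.

Call such a step *exceptional* if $u_n(j)<p$. Put $\kappa=3/\log_2(1/p)$. There are $2^t$ possible paths, so the probability that one of them has at least $\kappa t$ exceptional steps is at most $4^tp^{\kappa t}=2^{-t}$. For large $t$, deleting the exceptional steps therefore cuts our path into $l\le\kappa t+1$ stretches.

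Read the path forwards. Within a stretch, braking has an effect only at a *failed start*, that is, for a head with velocity $0$. Once the velocity along a stretch is at least $1$, it remains so, by (2.1). The times at which the path is on a stopped car thus form an initial segment of the stretch. Throughout this segment the path stays in a single queue $k$, whose head is stopped.

Let $I=[j_1,j_2]$ be the part of this segment that begins when the path is first on the head, if that happens. It contains all failed starts of the stretch. The number of cars crossing hole $k$ during $I$ is at most the number $m_I$ of switches in $I$. By Lemma 2.1(a),
$$j_2-j_1\le\mu\bigl(m_I+1+b_k(j_2)-b_k(j_1)\bigr).$$
During $I$, the value of $\Lambda$ along the path increases by at most $v(j_2-j_1)+\varphi(0)$. Using (3.2) for the remaining switches, we get
$$\Lambda_0(t)-\Lambda_{-m}(0)\le\mu vm+C\mu l+\mu v\,\Sigma,\qquad \Sigma=\sum_I\bigl(b_k(j_2)-b_k(j_1)\bigr).\tag{3.3}$$

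To bound $\Sigma$, fix a deterministic list of disjoint time intervals, each with a hole. Sum the increments of the corresponding $b_k$ over those steps in which the head is stopped. By Lemma 2.1(b) and Azuma's inequality, this sum exceeds $\eta t$ with probability at most $e^{-\eta^2t/8}$.

The lists that can arise have at most $\kappa t+1$ intervals. Their holes form a sequence of total variation at most $vt$, starting from $y_{-m}(0)$. For large $t$ there are at most $\exp(C\kappa\log(1/\kappa)\,t)$ such lists. Take $\eta=C'\sqrt{\kappa\log(1/\kappa)}$ with $C'$ large. By Borel–Cantelli, $\Sigma\le\eta t$ for all large $t$.

Now (3.3) gives $y_0(t)\ge y_{-m}(0)+v(t-\mu m)-\varepsilon t$. Along the path, $y$ decreases only at exceptional steps, and then by at most $v$. So also $y_0(t)\ge y_{-m}(0)-\varepsilon t$. ∎

A configuration on $\mathbb Z$ has *density* $\rho$ if the proportion of occupied sites in $[1,n]$ tends to $\rho$.

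**Theorem 3.3.** Consider either braking rule and any initial configuration of density $\rho\in(0,1)$. Almost surely, the lower and upper time average velocities $V_\pm$ of every car satisfy
$$V_+\le\min\{v,\ (c+2\sigma)(1/\rho-1)\}$$
and, for $p$ and $\varepsilon$ as in Lemma 3.2,
$$V_-\ge\mathrm{FD}(\rho)-\varepsilon .$$
The same bounds hold for every limit point of the mean velocity in stationary states on rings with $L\to\infty$ and $N/L\to\rho$.

*Proof.* Consider car $0$, and normalize $y_0(0)=0$. Apply Lemma 3.1 in successive blocks of $t_0$ steps and use Azuma's inequality. This shows that $A_k(t)-A_k(0)\le(c+2\sigma+2\delta)t$, except with probability exponentially small in $t$, uniformly in $k$. Almost surely, for large $t$, the bound holds for all $0\le k\le vt$.

If $y_0(t)=k+1$, then all cars initially in queues $1,\dots,k$ have crossed hole $k$. There are $k\rho/(1-\rho)+o(k)$ of them. This proves the upper bound.

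For the lower bound, $y_{-m}(0)=m(1/\rho-1)+o(t)$ uniformly in $m\le t$. Insert this in (3.1) and use
$$\min_{m\ge0}\bigl[m(1/\rho-1)+v(t-\mu m)^+\bigr]=t\,\mathrm{FD}(\rho).$$

On a ring the lower bound is proved in the same way. Lemma 3.1 applies to all sufficiently large rings, since $t_0$ steps involve only a bounded neighbourhood of the hole. The stationary mean velocity is $H/N$ times the mean crossing rate of a hole, which gives the upper bound. ∎

## 4. Life-time of jams on a ring

On a ring $b_{k+H}=b_k+N$. If $N/H\le s$, a tracker therefore cannot make $H$ consecutive downstream moves at one time. The stationary *flow* $J$ is the density times the mean velocity. Equivalently, it is $H/L$ times the mean crossing rate of a hole.

**Theorem 4.1.** Consider either braking rule on a sufficiently large ring of density $\rho=N/L\le\rho_0<1$.

(a) There is a constant $C$, depending also on $\rho_0$, such that for every initial configuration and every $k$,
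$$\mathbb P\bigl(Q_k(t)\ge2\text{ for all }t\le CL\bigr)\le Ce^{-L/C}.$$

(b) If $\rho>2/3$, every stationary state satisfies $J\le(1-\rho)\bigl(c-\gamma(N/H)\bigr)<c(1-\rho)$.

*Proof.* (a) Let $s=\max\{3,\rho_0/(1-\rho_0)\}$. Start a tracker at $k$ at time $0$, and halt it when $Q_k<2$. Until then $i(t)\ge k$, and periodicity gives
$$W(t)\le b_k(t)-sk+N+1 .$$
Apply Lemma 2.4 with $K=L$. Outside an event of exponentially small probability, survival of the jam up to time $t$ implies
$$b_k(t)-b_k(0)\ge\gamma(s)t-2L-1 .$$
But $b_k$ is a martingale with bounded increments while the jam survives. Take $t=\lceil8L/\gamma(s)\rceil$ and apply Azuma's inequality.

(b) Take $s=N/H>2$. There is always a jam on the ring, so the tracker need never halt. The function $i\mapsto b_i-si$ is periodic, so $W-b_0$ is bounded. By Lemma 2.4, $\liminf B_0(t)/t\ge\gamma(s)$ almost surely. The crossing rate is therefore at most $c-\gamma(s)$. ∎

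Thus the compact macroscopic jam seen in the VDR model is transient for every $p>0$. In the Nagel–Schreckenberg model such a jam cannot form again.

**Corollary 4.2.** Suppose $w=1$ and $p(x)\ge p_0$ for all $x$. In any stationary state on a ring of density at most $\rho_0<1$, we have $\max_kQ_k\le C\sqrt{L\log L}$ with probability tending to $1$ as $L\to\infty$.

*Proof.* A car can enter a nonempty queue only if it does not brake. So a jam gains a car with conditional probability at most $1-p_0$, and loses one with probability exactly $1-p_0$. Hence $Q_k$ is a supermartingale while $Q_k\ge2$.

By Theorem 4.1(a), with high probability each queue has length less than $2$ at some time in $[0,CL]$. Apply Azuma's inequality from the next time at which it has length $2$, with a union bound over $k$ and over all possible starting times. This bounds $\max_kQ_k$ at time $\lceil CL\rceil$, and stationarity finishes the proof. ∎

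## 5. Absence of condensation

In this section the braking rule is (S), so $\sigma=0$. We first show that a stationary state with mean queue length $Z$ falls short of the rate $c$ by at least a constant times $1/(Z+1)$. We then show that condensation would force much smaller deficits to occur too often.

Consider a law on configurations on $\mathbb Z$ that is stationary in time, invariant under shifts of the hole numbers, and has $\mathbb EQ_0<\infty$. The ergodic theorem gives the almost sure limits
$$Z=\lim_{j\to\infty}\frac1j\sum_{k=1}^jQ_k,\qquad U=\lim_{t\to\infty}\frac{A_0(t)-A_0(0)}t .$$
The value of $Z$ does not change in time.

**Lemma 5.1.** There is $c_2>0$, independent of the law, such that almost surely
$$U\le c-\frac{c_2}{Z+1}.$$

*Proof.* Put $s=\lceil Z\rceil+3$. It suffices to prove $U\le c-\gamma(s)$. The process
$$X(t)=\sup_{i\ge0}\bigl(B_i(t)-B_0(t)-si\bigr)$$
is finite and stationary. Therefore $\mathbb P(X(t)\to\infty)=0$.

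Suppose that $U>c-\gamma(s)$ with positive probability. On this event $U>0$, so cars cross hole $0$. Shifting time, and normalizing $A_0(0)=0$, we find fixed values of $s$, $k\ge1$, $\delta>0$ and $K$ for which the following event has positive probability: $\lceil Z\rceil+3=s$, car $0$ is in queue $k$ at time $0$, and
$$B_0(t)\le(\gamma(s)-\delta)t+K\quad\text{for all }t .$$

Make car $0$ brake in each of the first $\tau$ steps. The modified process has a law absolutely continuous with respect to the original one. By Lemma 2.2 the modification leaves $B_0$ unchanged, while now $b_k(\tau)\ge c\tau$.

Start a tracker at $k$ at time $\tau$, and halt it if it reaches hole $0$. Its series of downstream moves are finite because $Z<s$. Choose $K'$ large, independently of $\tau$. By Lemma 2.4, with positive probability the event above holds together with
$$W(t)\ge c\tau-sk+\gamma(s)(t-\tau)-K'\qquad\text{up to the halt.}$$
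Since $\gamma(s)\le c/2$, for large $\tau$ the right side exceeds $\gamma(s)t+K$, and hence exceeds $B_0(t)+\delta t$. At hole $0$ we would have $W\le B_0$, so the tracker never halts. Then $X(t)\ge W(t)-B_0(t)\ge\delta t$ for all $t\ge\tau$, a contradiction. ∎

**Theorem 5.2.** Consider rule (S), with any $v$, $w$ and $p(\cdot)$. For every $\rho_0<1$,
$$\lim_{\ell\to\infty}\ \sup\ \frac1L\,\mathbb E\bigl[\text{number of cars in jams longer than }\ell\bigr]=0,$$
where the supremum is over all rings of density at most $\rho_0$ and all their stationary states. In particular, the largest jam has size $o(L)$ in probability. Moreover, if $L\to\infty$ and $N/L\to\rho\in(0,1)$, then
$$\limsup J\le(1-\rho)\bigl(c-c_2(1-\rho)\bigr).$$

*Proof.* On each ring choose hole $0$ uniformly at random. The law is then stationary and shift invariant, with $\mathbb EQ_0=N/H\le D:=\rho_0/(1-\rho_0)$.

In one step, a queue is affected only by queues within distance $v$. Hence any sequence of such laws with $H\to\infty$ has a subsequence converging locally to a law $\mathbb P_\infty$ to which Lemma 5.1 applies. By Fatou's lemma, $\mathbb E_\infty Z\le\liminf N/H$. The mean crossing rate converges to $\mathbb E_\infty U$, so Lemma 5.1 and Jensen's inequality give the bound on $J$.

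Suppose the first assertion fails. Then there are $\eta>0$ and a locally convergent sequence of stationary rings, with $H\to\infty$, such that
$$\liminf_{H\to\infty}\mathbb E(Q_0-\ell)^+>\eta\qquad\text{for every }\ell .\tag{5.1}$$
We shall deduce that $\mathbb E_\infty Z=\infty$.

*Step 1: a smoothed measure of the congestion ahead of a hole.* Fix a small $\theta>0$ such that $\lambda:=\theta^{-1}\log(1/\theta)>D$. On the ring, put
$$G(t)=\sum_{l\ge1}e^{\theta(b_l(t)-\lambda l)},\qquad \Psi(t)=\theta^{-1}\log G(t)-B_0(t).$$
The sum converges. The process $\Psi$ is stationary, is bounded for each ring, and changes by at most $3$ per step.

If $Q_l\ge2$, Lemma 2.1 shows that the $l$-th term of $G$ grows in conditional expectation by a factor at most $e^{2\theta^2}$. If $Q_l\le1$, it grows by a factor at most $1+4\theta$. In the latter case the term is at most $\theta e^{2\theta}$ times the preceding one, by Lemma 2.1(c) and $e^{-\theta\lambda}=\theta$; for $l=1$ the preceding term means $e^{\theta b_0}$. Therefore
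$$\mathbb E[G(t+1)\mid\mathcal F_t]\le(1+C\theta^2)G(t)+C\theta^2e^{\theta b_0(t)},$$
with an absolute constant $C$. Since $b_0(t)\le B_0(0)+\tau$ for $t\le\tau$, iteration gives
$$\mathbb E[G(\tau)\mid\mathcal F_0]\le e^{C\theta^2\tau}\bigl(G(0)+e^{\theta(B_0(0)+\tau)}\bigr).$$

Take $\tau\ge\theta^{-2}$, and put
$$\alpha=(C+1)\theta,\qquad \xi=\frac{B_0(\tau)-B_0(0)}\tau .$$
On the event $\Psi(0)\ge\tau$, the second term in the last bracket is at most $G(0)$. On that event Jensen's inequality yields
$$\mathbb E[\Psi(\tau)-\Psi(0)+\tau\xi\mid\mathcal F_0]\le\alpha\tau .\tag{5.2}$$

*Step 2: stationarity.* Let $R\ge\tau$. Choose $\Phi$ such that $\Phi'$ vanishes on $(-\infty,R]$, equals $1$ on $[2R,\infty)$, and is linear in between. Put $\omega=\Phi'(\Psi(0))\in[0,1]$. By stationarity and Taylor's formula,
$$0=\mathbb E\bigl[\Phi(\Psi(\tau))-\Phi(\Psi(0))\bigr]\le\mathbb E\bigl[\omega\,(\Psi(\tau)-\Psi(0))\bigr]+\frac{9\tau^2}{2R}.$$
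With (5.2) this gives $\mathbb E[\omega\xi]\le\alpha\,\mathbb E\omega+5\tau/R$. Also $\xi\ge2\alpha-2\alpha\mathbf 1_{\{\xi\le2\alpha\}}-\xi^-$, where $\xi^-$ is the negative part. Hence
$$\alpha\,\mathbb E\omega\le2\alpha\,\mathbb P(\xi\le2\alpha)+\mathbb E\xi^-+5\tau/R .\tag{5.3}$$

*Step 3: long jams make $\omega$ large.* At time $0$ put
$$\psi_k=\sup_{l\ge0}\,(B_{k+l}-B_k-\lambda l),\qquad R'=2R+1 .$$
If $\psi_0>R'$, then $\Psi(0)>2R$ and $\omega=1$. The recursion $\psi_{k-1}=(\psi_k+Q_k-\lambda)^+$ implies
$$(\psi_{k-1}-R')^+\ge(\psi_k-R')^++(Q_k-\lambda-R')^+-\lambda\mathbf 1_{\{\psi_k>R'\}} .$$
Take expectations and use shift invariance. By (5.1), for all large rings in our sequence,
$$\mathbb E\omega\ge\mathbb P(\psi_0>R')\ge\lambda^{-1}\,\mathbb E(Q_0-\lambda-R')^+\ge\eta/\lambda .\tag{5.4}$$

*Step 4: passing to the limit.* Insert (5.4) in (5.3), and let $H\to\infty$, then $R\to\infty$, then $\tau\to\infty$.

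For fixed $\tau$, the variable $\xi$ takes finitely many values and depends on finitely many queues and coins. Its law therefore converges to its law under $\mathbb P_\infty$. Under $\mathbb P_\infty$, as $\tau\to\infty$, it converges boundedly to $c-U$, which is positive by Lemma 5.1. So $\mathbb E_\infty\xi^-\to0$, and
$$\frac{\eta}{2\lambda}\le\mathbb P_\infty(c-U\le2\alpha)\le\mathbb P_\infty\Bigl(Z+1\ge\frac{c_2}{2\alpha}\Bigr).$$

Recall that $\alpha=(C+1)\theta$ and $\lambda=\theta^{-1}\log(1/\theta)$, and that $\theta$ was any sufficiently small number. For some $\eta'>0$ and all large $z$, we have thus shown
$$\mathbb P_\infty(Z+1\ge z)\ge\frac{\eta'}{z\log z}.$$
The right side is not integrable at infinity. This contradicts $\mathbb E_\infty Z\le D$. ∎

## Concluding remarks

For these models the order of limits matters. If the noise is removed first, the long-time velocity depends on the initial configuration. If time and road length go to infinity first, the zero-noise limit is the single curve (1.1). Any high-flow state exceeding the bound of Theorem 3.3 is transient on an infinite road.

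For rule (NS) with $v\ge2$ we have not removed the term $2\sigma$. It arises because a car that brakes while approaching a queue carries information backwards through a hole. The proof of Theorem 5.2 uses rule (S) only through Lemma 5.1. Extending that lemma to rule (NS) would therefore exclude condensation in the VDR model for all $v$. At present we know for that model that every jam dissolves in linear time, but we have not excluded the formation of new macroscopic jams.

Theorem 5.2 gives no rate of decay for jam lengths. Uniqueness of the stationary state at each density and smoothness of the fundamental diagram at fixed $p>0$ also remain open. These would be needed for the full smooth-crossover picture of [12].
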